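\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\set}[1]{\{#1\}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\interior}{int}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Crystallization of all non-sliding convex lattice particles in the plane, and a counterexample without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
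\maketitle

\begin{abstract}
We prove that a hard-core gas of translates of a convex particle on a two-dimensional lattice crystallizes at high fugacity as soon as it has finitely many periodic close-packings. Earlier criteria also require the close-packings to solve a local optimization problem, which has to be verified model by model. We show that the maximal density is always attained by a sublattice, and that the absence of sliding implies the Peierls condition. The main tool is a surgery on translation surfaces that removes flat Delaunay triangles. As an example, every smooth strictly convex particle crystallizes on almost every lattice, once the mesh is fine enough. We also show that, without convexity, the absence of sliding is not sufficient: there is a model with exactly two periodic close-packings, translates of each other, in which no Gibbs measure at high fugacity is close to either.
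\end{abstract}

\tableofcontents

\section{Introduction}

Hard particles are expected to order when they are compressed. In the continuum this is notoriously difficult to prove, and much of the rigorous work concerns Hard-Core Lattice Particle (HCLP) models, in which the particles sit on the sites of a periodic graph \cite{GF65,Do68}. There is one well-known obstruction. If rows of particles can \emph{slide} at no cost in density, then there are infinitely many periodic close-packings, and the high-density phase need not be a crystal: for $2\times2$ squares it is columnar \cite{HP22}. This paper asks whether sliding is the only obstruction.
\bigskip

Jauslin and Lebowitz \cite{JL18} proved crystallization, and the convergence of the high-fugacity expansion, for a class of non-sliding particles that tile the lattice. He and Jauslin \cite{HJ24} removed the tiling constraint. Their theorem assumes that the close-packings are finite in number, related by isometries and unable to merge seamlessly, that they minimize the size of every discrete Voronoi cell, and that every defect enlarges a nearby cell. He \cite{He26} has since removed the isometry and merging conditions, and replaced Voronoi cells by any \emph{volume allocation} with suitable optimization and screening properties; see also \cite{BHW26}. These hypotheses serve to establish the Peierls condition, from which Pirogov--Sinai theory \cite{Za84,MSS24} takes over. Applying them to a given particle requires solving its packing problem by a local inequality. For Euclidean disks on the triangular, honeycomb and square lattices, such an analysis was carried out by Mazel, Stuhl and Suhov \cite{MSS18,MSS19}, and Krachun \cite{Kr19} confirmed their list of the diameters that slide on $\Z^2$.
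\bigskip

We prove that, for convex particles on a two-dimensional lattice, every hypothesis other than the absence of sliding can be dropped. (Here \emph{lattice} is meant in the algebraic sense.) The particle may have any size, and need not be smooth or symmetric. The geometric input is that no configuration is denser than the best sublattice, together with a linear stability estimate. This is a discrete counterpart of the theorem of Fejes T\'oth \cite{FT50} and Rogers \cite{Ro51} on translates of a convex domain. Their bound does not give the discrete one, because the best sublattice of $\Z^2$ is in general less dense than the best lattice in $\R^2$.

We then show that the corresponding statement for general HCLP models is false, even if the close-packings are translates of each other. Pechersky \cite{Pe83} showed that a spin system with finitely many periodic ground states can violate the Peierls condition. In our example the conclusions themselves fail. Defects shaped like Sierpi\'nski carpets cost a bounded number of particles, whatever their size, and enclose a fraction of the plane that stays positive as the fugacity grows. We do not settle the case of convex particles in three or more dimensions, or on periodic graphs that are not lattices.
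\bigskip

Section \ref{sec:model} defines the model and states the results. In Section \ref{sec:flat} we bound the density, and in Section \ref{sec:peierls} we deduce the Peierls condition. Section \ref{sec:PS} contains the Pirogov--Sinai analysis. Section \ref{sec:examples} treats smooth particles on fine lattices and constructs the counterexamples.

\section{Model and main result}\label{sec:model}

Let $\Lambda_\infty\subset\R^d$, $d\ge2$, be the vertex set of a periodic graph, in coordinates in which it is a finite union of cosets of $\Z^d$. The particle is a bounded set $\omega\ni0$. For $\Lambda\subseteq\Lambda_\infty$, the set of configurations is
\[
\Omega(\Lambda):=\set{X\subseteq\Lambda\mid (x+\omega)\cap(x'+\omega)=\emptyset\text{ for all }x\ne x'\in X}.
\]
The pressure at fugacity $z$ and the maximal density are the limits, along cubes,
\[
p(z):=\lim\frac1{\abs\Lambda}\log\sum_{X\in\Omega(\Lambda)}z^{\abs X},
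\qquad
\rho_{\max}:=\lim\frac1{\abs\Lambda}\max_{X\in\Omega(\Lambda)}\abs X .
\]
Gibbs measures are defined by the DLR equations. A \emph{symmetry} is an affine bijection that preserves $\Lambda_\infty$ and $\Omega(\Lambda_\infty)$. The letters $c,C$ denote positive constants that depend only on the model.

\subsection{Assumption on the model}

\begin{definition}[ground state]
A \emph{ground state}, or close-packing, is a periodic configuration of density $\rho_{\max}$. The ground states are denoted by $\mathcal L^\#$, $\#\in\mathcal G$. The model is \emph{non-sliding} if $\mathcal G$ is finite and nonempty.
\end{definition}

\begin{definition}[planar convex model]
The model is \emph{planar convex} if $\Lambda_\infty=\Z^2$ and the set $D:=(\omega-\omega)\cap\Z^2$ satisfies $D=\conv(D)\cap\Z^2$.
\end{definition}

After a linear change of coordinates, this covers every convex $\omega$ on every two-dimensional lattice. It also covers the staircases of \cite{HJ24}.

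\begin{assumption}\label{assumption}
The model is planar convex and non-sliding.
\end{assumption}

We will show that Assumption \ref{assumption} implies the following form of the Peierls condition, which makes sense in any dimension.

\begin{definition}[rigidity]\label{def:rigid}
In a non-sliding model, fix an integer $\ell>\operatorname{diam}\omega$ such that all ground states are $\ell\Z^d$-periodic. The \emph{cells} are the sets $\Lambda_\infty\cap(\ell i+[0,\ell)^d)$, $i\in\Z^d$. A cell is \emph{correct} in $X$ if $X$ agrees with a single ground state on that cell and its $3^d-1$ neighbors. The model is \emph{rigid} if there is $\kappa>0$ such that, for all $n$ and all $n\ell\Z^d$-periodic configurations $X$,
\begin{equation}\label{eq:rigid}
\rho_{\max}\abs{\Lambda_n}-\abs{X\cap\Lambda_n}\ge\kappa\,\abs{\set{\text{incorrect cells in }\Lambda_n}},
\qquad \Lambda_n:=\Lambda_\infty\cap[0,n\ell)^d .
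\end{equation}
\end{definition}

\begin{remark}[comparison with \cite{HJ24,He26}]
The criteria of \cite{HJ24} and, for one species, of \cite{He26} are sufficient conditions for rigidity. They give each particle a volume of at least $\rho_{\max}^{-1}$, with a definite excess near each incorrect cell, and \eqref{eq:rigid} follows by summing over a period. Assumption \ref{assumption} contains no such local requirement.
\end{remark}

\begin{definition}[optimal lattice, twin]
In a planar convex model, a finite-index sublattice $L\subseteq\Z^2$ is \emph{admissible} if $L\cap D=\set0$. Let $\Delta$ be the least index of an admissible sublattice, and call those of index $\Delta$ \emph{optimal}. A \emph{twin} is a configuration $(L\cap H)\cup(L'\cap H')\in\Omega(\Z^2)$, where $L\ne L'$ are optimal lattices with a common primitive vector $a$, and $H,H'$ are the two closed half-planes bounded by $\R a$.
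\end{definition}

\subsection{Main result}

\begin{theorem}[close-packings]\label{thm:packing}
Every planar convex model has $\rho_{\max}=1/\Delta$. Moreover, the following are equivalent: the model is non-sliding; it has no twin; it is rigid. When they hold, the ground states are exactly the cosets of the optimal lattices.
\end{theorem}

\begin{theorem}[crystallization]\label{thm:crystal}
Suppose that Assumption \ref{assumption} holds or, more generally, that the model is rigid. There is $z_0$ such that, for each $z>z_0$, there is a nonempty set $\mathcal G_z\subseteq\mathcal G$, invariant under all symmetries, with the following properties. For each $\#\in\mathcal G_z$, the boundary condition $\mathcal L^\#$ generates a periodic extremal Gibbs measure $\mu_z^\#$, and
\begin{equation}\label{eq:crystal}
\mu_z^\#(x\in X)=
\begin{cases}1+O(z^{-1})&\text{if }x\in\mathcal L^\#,\\ O(z^{-1})&\text{otherwise,}\end{cases}
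\end{equation}
uniformly in $x$. Every periodic Gibbs measure is a mixture of these measures.
\end{theorem}

In particular, $\mathcal G_z=\mathcal G$ if the ground states are related by symmetries, as is assumed in \cite{HJ24}. In general $\mathcal G_z$ can be smaller than $\mathcal G$, and this already happens for disks \cite{MSS18}.

\begin{theorem}[analyticity]\label{thm:analytic}
In the setting of Theorem \ref{thm:crystal}, suppose that $\mathcal G_z=\mathcal G$ for arbitrarily large values of $z$. Then $p(z)-\rho_{\max}\log z$ extends to an analytic function of $z^{-1}$ in a neighborhood of $0$.
\end{theorem}

Neither theorem extends to all non-sliding models.

\begin{theorem}[counterexamples]\label{thm:counter}
Let $\alpha:=\log(9/8)/\log8$.
\begin{enumerate}[label=(\alph*)]
\item There is a model on a periodic graph in $\R^2$ with exactly two ground states, which are translates of each other, such that for all large $z$,
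\begin{equation}\label{eq:logpressure}
c(\log z)^{-\alpha}\le p(z)-\rho_{\max}\log z\le C(\log z)^{-\alpha},
\end{equation}
and $\inf_{x\in\mathcal L^\#}\mu(x\in X)\le1-c$ for every Gibbs measure $\mu$ and both $\#$.
\item There is a non-sliding model on $\Z^2$, with ground states related by symmetries, for which the conclusions of Theorems \ref{thm:crystal} and \ref{thm:analytic} both fail.
\end{enumerate}
\end{theorem}

Let us outline the proof of Theorem \ref{thm:packing}, which is the main step. As in the work on disks \cite{MSS18,MSS19}, we triangulate the configuration. A Delaunay triangle that is not too flat generates an admissible lattice, so its area is at least $\Delta/2$. Flat triangles can be smaller. We complete such a triangle to a parallelogram, cut the parallelogram out, and glue the opposite sides of the hole. The result is a translation surface of smaller area, which still obeys the hard-core condition and has the same number of triangles. Hence surfaces that nearly minimize the area per triangle have few flat triangles, and this identifies the minimum.

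\section{Flat triangles and lattice surfaces}\label{sec:flat}

In this section and the next, the model is planar convex. Choose a bounded open set $K=-K$, strictly convex with $C^1$ boundary, such that $K\cap\Z^2=D$. Any sufficiently close outer approximation of $\conv(D)$ of this kind will do. Let $\norm\cdot$ be the norm with unit ball $K$. The configurations are the subsets of $\Z^2$ whose points are at mutual distances at least $1$.

\subsection{Lemmas on normed planes}

A \emph{disk} is an open set $o+rK$, and a \emph{circle} is its boundary. We use three classical properties of smooth strictly convex norms; see \cite{MSW01}.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} Three non-collinear points lie on exactly one circle.
\item\label{N2} If $B\ne B'$ are disks, then a line weakly separates $\partial B\setminus B'$ from $\partial B'\setminus B$. If the circles have two common points, it is the line through them.
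\item\label{N3} If $v\ne o$, then $\norm{w-v}$ strictly increases as $w$ moves along either half of a circle centered at $o$, starting on the ray from $o$ through $v$.
\end{enumerate}
For a triangle $T$, let $L_T$ be the lattice generated by its sides.

\begin{definition}[flat triangle]\label{def:flat}
Translate a triangle so that its vertices are $0,x,y$, with $\norm{x-y}\ge\max(\norm x,\norm y)$. Let $B=o+rK$ be its circumdisk, and let $f$ be the linear form with $f\le\norm\cdot$ and $f(o)=r$. The triangle is \emph{flat} if, for some such labeling,
\begin{equation}\label{eq:flat}
f(x+y)<\min(\norm x,\norm y).
\end{equation}
\end{definition}

Note that $f(x)=r-f(o-x)\ge0$, and likewise $f(y)\ge0$.

\begin{lemma}\label{lem:nonflat}
If $T$ has vertices in $\Z^2$ and sides of length at least $1$, and is not flat, then $L_T$ is admissible. In particular, its area is at least $\Delta/2$.
\end{lemma}

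\begin{proof}
Label $T$ so that $1\le\norm y\le\norm x\le\norm{x-y}$. Suppose that $u=kx+ly\in L_T\setminus\set0$ has $\norm u<\norm y$. We may assume $k\ge1$. Then $\norm{x+jy}<\norm y$ for some integer $j$. Indeed, if $k\ge2$, the segment with endpoints $u/k\pm(1-1/k)y$ lies in $\norm yK$ and contains a point of $x+\Z y$. Since $t\mapsto\norm{x+ty}$ is convex and $\norm{x-y}\ge\norm x\ge\norm y$, we have $j\ge1$. Thus $f(x+y)\le f(x+jy)<\norm y$, and $T$ is flat.
\end{proof}

The next lemma says that there is free space in front of a flat triangle.

\begin{lemma}\label{lem:room}
Assume \eqref{eq:flat} and put $q:=x+y$. Then:
\begin{enumerate}[label=(\roman*)]
\item $q\in B$;
\item $q+u\in B$ if $\norm u<\min(\norm x,\norm y)$ and $u$ is not in the open cone spanned by $-x$ and $-y$;
\item $w\in B$ if $\norm{w-y}<\norm x$, $\norm{w-q}<\norm x$, and the line through $y$ and $q$ separates $w$ from $0$. The same holds with $x$ and $y$ exchanged.
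\end{enumerate}
\end{lemma}

\begin{proof}
The vectors $P:=o-y$ and $Q:=o-x$ are distinct and have norm $r$. Moreover $f(P+Q)=2r-f(q)>0$, so they are linearly independent. Write $o=aP+bQ$. We claim that $0<a,b<1$. Up to exchanging $x$ and $y$, there are three cases to exclude.
\begin{itemize}
\item $a\le b\le0$. The triangle inequality gives $b-a\le1$, so
\[
r=bf(P+Q)+(a-b)f(P)\le bf(P+Q)+r.
\]
Hence $b=0$ and $o=-P$, which contradicts $f(P+Q)>0$.
\item $a>0\ge b$. Then $P\ne o$ lies in the cone spanned by $Q$ and $o$. By \ref{N3}, $\norm{x-y}=\norm{Q-P}<\norm{Q-o}=\norm x$, a contradiction.
\item $a\ge1$ and $a\ge b>0$. Then $y=\frac{a-1}a\,o+\frac ba\,Q$, so
\[
\norm y\le\tfrac{a-1}a\,r+\tfrac ba\,r=f(y)+\tfrac baf(x)\le f(q),
\]
which contradicts \eqref{eq:flat}.
\end{itemize}
This proves the claim. Strict convexity gives $a+b>1$. From $x=aP-(1-b)Q$ and $y=bQ-(1-a)P$ we obtain
\begin{equation}\label{eq:2r}
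\norm x+\norm y\le2r .
\end{equation}
The vector $\zeta:=o-q=(1-a)P+(1-b)Q$ has norm at most $(2-a-b)r<r$, which proves (i). Since $P=\zeta+x$ and $Q=\zeta+y$, we have $(a+b-1)\zeta=(1-a)x+(1-b)y$. So $\zeta$ lies in the open cone spanned by $x$ and $y$.

Let $J$ be the arc of $\partial B$ from $x$ to $y$ through $0$. It consists of the points seen from $q$ in the cone spanned by $-x$ and $-y$. The point $w_0\in\partial B$ nearest to $q$ is seen in the direction $-\zeta$, so it is interior to $J$. The point $2o\in\partial B$ is seen in the direction $2\zeta+q$, so it is not in $J$. By \ref{N3}, each set $I(v,t):=\set{w\in\partial B\mid\norm{w-v}<t}$ is connected, and $I(q,t)$ contains $w_0$ unless it is empty.

For $t=\min(\norm x,\norm y)$, the set $I(q,t)$ contains neither $x$ nor $y$, so it lies in the interior of $J$. This proves (ii).

By \eqref{eq:flat} and \eqref{eq:2r},
\[
\norm{2o-q}\ge2r-f(q)>2r-\norm y\ge\norm x,\qquad \norm{2o-y}\ge2r-\norm y\ge\norm x .
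\]
The point $2o$ divides $\partial B\setminus J$ into two arcs. The set $I(q,\norm x)$ contains neither $y$ nor $2o$, so it misses the arc between them. The set $I(y,\norm x)$ contains $y$ but neither $x$ nor $2o$, so it misses the other arc. Now consider the convex set of points $w$ described in (iii), including those on the line itself. It misses both of these arcs, and it misses $J$, which apart from $y$ lies strictly on the other side of the line. Since it contains the segment $(y,q)\subset B$, it lies in $B$.
\end{proof}

\subsection{Lattice surfaces}

A translation surface is a closed surface obtained by gluing finitely many polygons along their sides by translations. We do not require it to be connected. For the Euclidean norm, and without an integrality constraint, bounds like Proposition \ref{prop:density} are known as systolic inequalities \cite{BG17,JP17}.

\begin{definition}[lattice surface]
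A \emph{lattice surface} consists of a translation surface $S$, a map $\pi:S\to\R^2/\Z^2$ that is a translation in each chart, and a set $\Sigma\subseteq\pi^{-1}(0)$ of \emph{marked points} that contains all cone points and meets every component. Let $A(S)$ be the area of $S$, and let $N(S)$ be the total angle at the marked points, counted in full turns. A \emph{saddle connection} is a straight segment whose endpoints, and no other points, are marked. The surface is \emph{admissible} if all saddle connections have norm at least $1$.
\end{definition}

A triangulation with vertex set $\Sigma$ has $2N(S)$ triangles, as one sees by summing angles. A nonempty $n\Z^2$-periodic configuration defines an admissible surface $\R^2/n\Z^2$, for which $N$ is the number of particles per period.

Fix $R_0$ such that every disk of radius $R_0$ contains $t+K$ for some $t\in\Z^2$. Fix $n_0$ such that these disks inject into $\R^2/n\Z^2$ for all $n\ge n_0$. An admissible surface is \emph{saturated} if $\pi$ lifts to $\R^2/n\Z^2$ for some $n\ge n_0$, and no further point of $\pi^{-1}(0)$ can be marked without losing admissibility. Every admissible surface gives a saturated one without increasing $A/N$: pull back the covering $\R^2/n_0\Z^2\to\R^2/\Z^2$, which multiplies $A$ and $N$ by $n_0^2$, and then mark points for as long as possible.

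An \emph{empty disk} is a map from a disk $B$ to $S\setminus\Sigma$ that is locally a translation. It extends continuously to $\partial B$, and its \emph{contacts} are the points of $\partial B$ sent to $\Sigma$. The following is the usual Delaunay construction, as in \cite{MS91} for the Euclidean norm.

\begin{lemma}\label{lem:delaunay}
A saturated surface has a triangulation by saddle connections in which every circumdisk is an embedded empty disk of radius less than $R_0$. Each circumdisk meets those of at most $M$ triangles, where $M$ depends only on $K$.
\end{lemma}

\begin{proof}
An empty disk of radius at most $R_0$ is embedded, because it injects into $\R^2/n\Z^2$. If an empty disk had radius at least $R_0$, it would contain an embedded unit disk centered at a point of $\pi^{-1}(0)$, and that point could be marked. So all radii are less than $R_0$.

For each empty disk with at least three contacts, consider the convex hull of the contacts. Each component contains such a polygon: enlarge a small disk until it has a contact, dilate it about that contact until it has two, and move it through the circles containing these two until it has three. Moving through the circles that contain a given side shows in the same way that each side of a polygon has a polygon on its other side. If two polygons share an unmarked point, develop both disks into the plane around that point. The two maps agree on the intersection, so no contact of either disk lies inside the other. By \ref{N2}, the polygons coincide or meet along a common side. Thus the polygons tile $S$, and we cut them into triangles by diagonals.

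Finally, develop all the circumdisks that meet a given one. Their triangles have integer vertices within a bounded distance of the given triangle, and each is determined by its developed position. This gives $M$.
\end{proof}

\subsection{Removing flat triangles}

\begin{lemma}[surgery]\label{lem:surgery}
Let $S$ be admissible, and let $B$ be an embedded empty disk with contacts $0,x,y$ that form a flat triangle, labeled as in \eqref{eq:flat}. Let $\Pi$ be the parallelogram with vertices $0,x,q=x+y,y$. Cut $\Pi$ out of $S$, glue the opposite sides of the hole by translations, and mark the corners. The resulting lattice surface $S'$ is admissible, $N(S')=N(S)$, and $A(S')\le A(S)-1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:room}(i), $\Pi\setminus\set{0,x,y}\subset B$, so the operation is well defined. The gluing translations are integral, so $\pi$ descends to $S'$. Marking $q$ adds one full turn to the total angle, and removing the four corners of $\Pi$ subtracts one. The area drops by $\abs{\det(x,y)}\ge1$.

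The glued sides form two saddle connections of norms $\norm x,\norm y\ge1$, which we call \emph{seams}. Let $s$ be a shortest saddle connection of $S'$, and suppose that its norm is $\lambda<1$.

If $s$ crosses no seam, then its interior lies in $S\setminus\Pi$. Since $S$ is admissible, $s$ must start at the corner $q$. By Lemma \ref{lem:room}(ii), it then stays in $B\setminus\Pi$, where there are no marked points. This is impossible.

So $s$ crosses a seam, say the image of $[y,q]$, at an interior point $v$. Develop $s$ from $v$ into a segment $[w',w]$, with $w$ on the side of the line through $y$ and $q$ opposite to $0$. We claim that $\norm{w'-y}\ge\lambda$. Otherwise every segment from $w'$ to a point of $[v,y]$ is shorter than $\lambda$. By the minimality of $\lambda$, these segments can be followed in $S'$ from the endpoint of $s$ without meeting a marked point. Their ends trace the seam from $v$ to the marked point $y$, a contradiction. In the same way, $\norm{w'-q}\ge\lambda$.

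Since $[w',w]$ and $[y,q]$ cross transversally, the strict triangle inequality gives
\[
\norm{w-q}+\norm{w'-y}<\lambda+\norm x,\qquad \norm{w-y}+\norm{w'-q}<\lambda+\norm x .
\]
Hence $\norm{w-q}$ and $\norm{w-y}$ are less than $\norm x$, and $w\in B$ by Lemma \ref{lem:room}(iii). Then $(v,w]\subset B\setminus\Pi$, so this end of $s$ is unmarked, which is again impossible.
\end{proof}

Call a triangle of Lemma \ref{lem:delaunay} \emph{perfect} if $L_T$ is an optimal lattice.

\begin{proposition}\label{prop:density}
Every admissible surface satisfies $A\ge\Delta N$. In a saturated surface, at most $C(A-\Delta N)$ triangles are not perfect.
\end{proposition}

\begin{proof}
Let $\Delta_*$ be the infimum of $A/N$ over admissible surfaces. It is also the infimum over saturated ones. Consider a saturated surface with $F$ flat triangles. At least $F/M$ of them have pairwise disjoint circumdisks. Surgery in one of these disks leaves the others embedded and empty, so we can apply Lemma \ref{lem:surgery} to each in turn. This gives
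\begin{equation}\label{eq:F}
F\le M(A-\Delta_*N).
\end{equation}
Let $E$ be the number of triangles that are neither flat nor perfect. By Lemma \ref{lem:nonflat}, each has area at least $(\Delta+1)/2$, and
\begin{equation}\label{eq:E}
2A\ge\Delta(2N-F)+E.
\end{equation}
Along a sequence with $A/N\to\Delta_*$, \eqref{eq:F} gives $F/N\to0$, and then \eqref{eq:E} gives $\Delta_*\ge\Delta$. It follows that $F\le M(A-\Delta N)$ and $E\le2(A-\Delta N)+\Delta F$.
\end{proof}

\section{Peierls condition}\label{sec:peierls}

It remains to show that, in the absence of twins, a region made of perfect triangles is a piece of a single lattice. We now work in the plane, with the lift of the triangulation of a saturated torus.

\subsection{Adjacent perfect triangles}

Call a side of a triangle \emph{obtuse} if the reflection of the opposite vertex through its midpoint lies in the circumdisk.

\begin{lemma}\label{lem:obtuse}
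Let $T$ be a triangle with a vertex at $0$ and circumdisk $B$.
\begin{enumerate}[label=(\roman*)]
\item An obtuse side is strictly longer than the other two, and the center of $B$ lies strictly beyond it.
\item Every point of $L_T\cap B$ lies strictly beyond an obtuse side.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let the vertices be $0,x,y$, with $x+y\in B=o+rK$. The chord that starts at $y$ in the direction $x$ is longer than the parallel chords $[0,x]$ and $[2o-x,2o]$. By concavity of the chord length, it lies strictly between them. So $x,0,y,2o-x$ appear in this order on a half-circle. This places the center as claimed, and \ref{N3} gives $\norm x<\norm{x-y}$. By symmetry, $\norm y<\norm{x-y}$.

(ii) A point $u\in L_T\cap B$ has integer barycentric coordinates. If two of them were nonpositive, the remaining vertex would be a convex combination of $u$, with positive weight, and the other two vertices. It would then lie in $B$, which it does not. So after relabeling, $u=mx+ny$ with $m,n\ge1$. Then $u$ lies beyond $[x,y]$, and
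\[
x+y=\frac{u+(n-1)x+(m-1)y}{m+n-1}\in B.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:adjacent}
Let $T,T'$ be perfect triangles with a common side $e=[0,a]$, and suppose that neither has an obtuse side other than $e$. Then $e$ is not obtuse for both. If $L_T=L_{T'}$, it is obtuse for neither. If $L_T\ne L_{T'}$, these lattices form a twin along $\R a$.
\end{lemma}

\begin{proof}
Let $B,B'$ be the circumdisks, and let $H\supset T$ and $H'\supset T'$ be the closed half-planes bounded by $\R a$. The third vertex of $T'$ is not in $B$. By \ref{N2}, either $B=B'$, or $\partial B\setminus H\subset B'$ and $\partial B'\setminus H'\subset B$. If $e$ were obtuse for both triangles, the centers would lie on opposite sides of it, and each disk would contain a closed diameter of the other. This is impossible.

By Lemma \ref{lem:obtuse}(ii), $L_T\cap H$ misses $B$, and $L_{T'}\cap H'$ misses $B'\supseteq B\cap H'$. Hence
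\[
Z:=(L_T\cap H)\cup(L_{T'}\cap H')
\]
misses $B$, and likewise $B'$. If $L_T=L_{T'}$, this shows that $e$ is obtuse for neither triangle.

Otherwise, let $w,w'$ be a closest pair in $Z$, and suppose that $\norm{w-w'}<1$. These points lie strictly on opposite sides of $\R a$. By strict convexity, the closed disk with diameter $[w,w']$ contains no other point of $Z$. After a translation by $\Z a$, the segments $[w,w']$ and $e$ cross at an interior point of both. This contradicts \ref{N2} for that disk and $B$. So $Z$ is a twin.
\end{proof}

\subsection{Proof of Theorem \ref{thm:packing}}

The maximal density is the supremum of the densities of periodic configurations, so Proposition \ref{prop:density} gives $\rho_{\max}=1/\Delta$. A rigid model is non-sliding by definition.

\emph{A twin causes sliding.} Let $Z$ be a twin, with $L=\Z a+\Z b$, $L'=\Z a+\Z b'$ and $\det(a,b)=\det(a,b')=\Delta$. Stack rows $\Z a+v_k$, $k\in\Z$, with $v_{k+1}-v_k\in\set{b,b'}$, keeping the increment constant over long runs. Any two points within interaction range then lie in a common translate of $L$, $L'$, $Z$ or $-Z$. So the stack is a configuration, of density $1/\Delta$. Since $b-b'\notin\Z a$, periodic choices of the runs give infinitely many ground states.

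\emph{Without twins, the model is rigid.} We first claim that there is $R_1$ such that a triangle has no obtuse side if all triangles within distance $R_1$ of it are perfect. If it has one, cross it. If the new triangle has a different obtuse side, cross that one, and continue. By Lemma \ref{lem:obtuse}(i), the lengths of the sides crossed increase strictly. These sides are integer vectors of norm less than $2R_0$, so the walk stops after a bounded number of steps. Lemma \ref{lem:adjacent} applies to the last two triangles, and their common side is obtuse for one of them. They therefore form a twin, which proves the claim.

By the claim and Lemma \ref{lem:adjacent}, adjacent triangles that are far from all imperfect ones have their vertices in the same coset of the same optimal lattice. They contain no other point of that coset, since their sides generate the lattice.

Let $\ell$ be a large multiple of $\Delta$, and for the moment define correct cells using only the cosets of optimal lattices. Let $X$ be $n\ell\Z^2$-periodic, and let $\delta$ be the left side of \eqref{eq:rigid}. Saturate $X$ on the torus. This adds at most $\delta$ particles per period, and by Proposition \ref{prop:density} the result has at most $C\delta$ imperfect triangles per period. By the preceding paragraph, every incorrect cell of $X$ lies within a bounded distance of an imperfect triangle or an added particle. This proves \eqref{eq:rigid}. If $X$ is a ground state, then $\delta=0$ and all cells are correct, so $X$ is a coset of an optimal lattice. The provisional notion of correctness is thus that of Definition \ref{def:rigid}, and the model is rigid.\qed

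\section{High-fugacity expansion}\label{sec:PS}

In this section the model is any rigid model, and $\xi:=z^{-1}$.

\subsection{Passing to a contour model}

A \emph{contour} $\gamma$, called a Gaunt--Fisher configuration in \cite{JL18,HJ24}, is a finite connected component $\bar\gamma$ of the set of incorrect cells, together with the configuration on it. Sizes and diameters are measured in cells. Each component of the complement of $\bar\gamma$ is labeled by a ground state. The label of the unbounded component is the \emph{type} of $\gamma$, and $\interior_{\#}\gamma$ is the union of the bounded components labeled $\#$.

All ground states have the same number of particles in a cell. Let $h(\gamma)\in\Z$ be the number of particles missing from $\bar\gamma$ relative to this value. Fill the complement of $\bar\gamma$ according to the labels, and repeat the result with a large period. Then \eqref{eq:rigid} gives the Peierls condition
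\begin{equation}\label{eq:peierls}
h(\gamma)\ge\max(1,\kappa\abs{\bar\gamma}).
\end{equation}

For a finite union of cells $V$, let $Z_\#(V)$ be the partition function of the configurations that equal $\mathcal L^\#$ outside $V$ and whose contours, with their interiors, do not touch $V^c$. We normalize it so that $\mathcal L^\#$ has weight $1$. It is a polynomial in $\xi$. It is also the partition function of a gas of non-touching contours of type $\#$, with weights
\begin{equation}\label{eq:weight}
w_\#(\gamma):=\xi^{h(\gamma)}\prod_{\#'}\frac{Z_{\#'}(\interior_{\#'}\gamma)}{Z_\#(\interior_{\#'}\gamma)} .
\end{equation}
We quote two standard results. The first is due to Zahradn\'ik \cite{Za84}, and its extension to hard cores and periodic ground states is given in \cite{MSS24}.

\begin{lemma}[Pirogov--Sinai theory]\label{lem:PS}
Assume \eqref{eq:peierls}. For each large real $z$ there is a nonempty set $\mathcal G_z\subseteq\mathcal G$ such that, for $\#\in\mathcal G_z$, all contours of type $\#$ satisfy $w_\#(\gamma)\le\xi^{h(\gamma)}e^{C\abs{\bar\gamma}}$, and the boundary condition $\#$ generates an $\ell\Z^d$-invariant extremal Gibbs measure. Every periodic Gibbs measure is a mixture of these.
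\end{lemma}

\begin{lemma}[cluster expansion \cite{KP86}]\label{lem:cluster}
There is $\tau_0\ge2$ with the following property. Suppose that translation-invariant complex contour weights satisfy $\abs{w(\gamma)}\le e^{-\tau\abs{\bar\gamma}}$ with $\tau\ge\tau_0$. Then $Z(V)\ne0$ and $\bigl|\log Z(V)-\varphi\abs V\bigr|\le\abs{\partial V}$ for all $V$, where $\abs\varphi\le1$ and $\varphi$ depends analytically on the weights. Setting the weights of all contours of diameter greater than $n$ to zero changes $\varphi$ by at most $e^{-\tau n/2}$.
\end{lemma}

\subsection{Proof of Theorems \ref{thm:crystal} and \ref{thm:analytic}}

\begin{proof}[Proof of Theorem \ref{thm:crystal}]
By Theorem \ref{thm:packing}, the model is rigid, so Lemma \ref{lem:PS} applies. Let $\#\in\mathcal G_z$. With this boundary condition, $X$ can differ from $\mathcal L^\#$ at $x$ only if $x$ lies in the support or the interior of an external contour. A given $\gamma$ is an external contour with probability at most $w_\#(\gamma)$. At most $C^m$ contours of size $m$ surround or contain $x$, so \eqref{eq:peierls} bounds the total probability by $\sum_mC^m\xi^{\max(1,\kappa m)}=O(\xi)$. This is \eqref{eq:crystal}.

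If $\psi$ is a symmetry, the image of $\mu^\#_z$ under $\psi$ is a periodic Gibbs measure that satisfies \eqref{eq:crystal} for $\psi(\mathcal L^\#)$. It is extremal, so it is one of the $\mu_z^{\#'}$, and \eqref{eq:crystal} forces $\mathcal L^{\#'}=\psi(\mathcal L^\#)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Choose $r_0\in(0,1)$ with $r_0^\kappa e^{8+2\cdot3^d}\le e^{-\tau_0}$, and put $r_{k+1}:=2^{-k2^{1-k}/\kappa}r_k$. These radii decrease to $r_\infty=2^{-4/\kappa}r_0>0$. We prove by induction on $k$ that, for all $\#$ and all $\gamma$ of diameter at most $2^k$, the weight $w_\#(\gamma)$ is analytic in $\abs\xi<r_k$ and satisfies
\begin{equation}\label{eq:wbound}
\abs{w_\#(\gamma)}\le e^{-\tau_0\abs{\bar\gamma}} .
\end{equation}
For $k=0$ there are no interiors, and \eqref{eq:peierls} suffices.

Assume the statement for $k$. Let $\varphi^{(n)}_\#$ be the quantity $\varphi$ of Lemma \ref{lem:cluster} for the contours of type $\#$ and diameter at most $n$. The function $g:=\varphi_\#^{(2^k)}-\varphi_{\#'}^{(2^k)}$ is analytic and bounded by $2$ in $\abs\xi<r_k$. At those small real $\xi$ for which $\mathcal G_z=\mathcal G$, Lemma \ref{lem:cluster} applies to the full weights of every type, with $\tau=\kappa\log z-C$. All types then give the same $\varphi$, namely $\abs{\Lambda_1}(p(z)-\rho_{\max}\log z)$. Hence $g=O(\xi^{\kappa2^{k-1}})$ along a sequence $\xi\to0$, and $g$ vanishes at $0$ to order at least $\kappa2^{k-1}$. By the Schwarz lemma, $\abs g\le2^{1-k}$ for $\abs\xi<r_{k+1}$.

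On this smaller disk we increase the diameter one unit at a time. Suppose that \eqref{eq:wbound} holds up to diameter $n$, where $2^k\le n<2^{k+1}$. By Lemma \ref{lem:cluster},
\[
\abs{\varphi^{(n)}_\#-\varphi^{(n)}_{\#'}}\le2^{1-k}+2e^{-\tau_02^{k-1}}\le2^{2-k}.
\]
If $\gamma$ has diameter $n+1$, then its interior has at most $2^{k+1}\abs{\bar\gamma}$ cells, has at most $3^d\abs{\bar\gamma}$ boundary cells, and holds only contours of diameter at most $n$. So the denominators in \eqref{eq:weight} do not vanish, and
\[
\abs{w_\#(\gamma)}\le r_0^{\kappa\abs{\bar\gamma}}e^{(8+2\cdot3^d)\abs{\bar\gamma}}\le e^{-\tau_0\abs{\bar\gamma}}.
\]
This completes the induction. Thus \eqref{eq:wbound} holds for all contours when $\abs\xi<r_\infty$, and Lemma \ref{lem:cluster} gives the theorem.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Smooth particles on fine lattices}

\begin{proposition}
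Let $\omega\subset\R^2$ be a strictly convex body with $C^1$ boundary. For almost every $g\in\mathrm{GL}_2(\R)$, the model with particle $R\omega$ on $\Gamma:=g\Z^2$ is non-sliding for all sufficiently large $R$. It therefore crystallizes at high fugacity.
\end{proposition}

As in Krachun's treatment of disks on $\Z^2$ \cite{Kr19}, we compare an upper bound on the optimal covolume with a lower bound that is forced by sliding.

\begin{proof}
Let $\norm\cdot$ have unit ball $K:=\interior(\omega-\omega)$. After increasing $R$ slightly, the excluded set is $RK\cap\Gamma$. Let $\delta$ be the least covolume of a lattice that meets $K$ only at $0$, and call the minimizers \emph{critical}. We use Minkowski's description \cite[Chapter V]{Ca59}. Any pair with $\norm a=\norm b=\norm{a-b}=1$ generates a lattice whose nonzero vectors have norm greater than $1$, except for $\pm a,\pm b,\pm(a-b)$. Every critical lattice is of this form. Given $a$, there is exactly one such $b$ with $\det(a,b)>0$.

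The tangents to $\partial K$ at $a$, $b$ and $a-b$ are pairwise non-parallel. So these pairs form a $C^1$ curve $(a(t),b(t))$, with $\dot a$ and $\dot b$ linearly independent. Let $t=0$ give a critical lattice. For almost every $g$, the four coordinates of $g^{-1}\dot a(0)$ and $g^{-1}\dot b(0)$ are rationally independent. The line $\R(\dot a(0),\dot b(0))$ is then dense in $(\R^2/\Gamma)^2$.

Fix $\eta>0$ and put $R':=R+5\eta$. For large $R$ there is $s=O_\eta(1)$ such that $R'a(s/R')$ and $R'b(s/R')$ are within $2\eta$ of points of $\Gamma$. These two points generate an admissible lattice. Since $\det(a(t),b(t))$ is stationary at $0$, its covolume is at most $\delta R^2+C\eta R+o(R)$. As $\eta$ is arbitrary, the optimal lattices have covolume
\begin{equation}\label{eq:covol}
\delta R^2+o(R).
\end{equation}

Suppose that the model slides along a sequence $R\to\infty$. The proof of Theorem \ref{thm:packing} then gives a twin $L,L'$ that arises from Lemma \ref{lem:adjacent}. In particular, $[0,a]$ is a side of a generating triangle of one of the two lattices whose circumdisk contains no point of that lattice. By \eqref{eq:covol} and Mahler's compactness theorem, $L/R$ and $L'/R$ converge along a subsequence to critical lattices. By \ref{N2}, the sides of the limiting triangle cross no unit segment of its lattice. So these sides have norm $1$, and $a/R\to\hat a$ with $\norm{\hat a}=1$.

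Both limit lattices contain $\hat a$, so they are generated by the same pair $\hat a,\hat b$. We can therefore write $L=\Z a+\Z b$ and $L'=\Z a+\Z b'$ with $b/R,b'/R\to\hat b$ and, say, $b'-b=ta$ with $t>0$. The norm of $ta\in\Gamma$ is bounded below. The derivative of the norm in the direction $\hat a$ is positive at $\hat b$ and negative at $\hat b-\hat a$. Hence $m:=(b+b')/2$ satisfies $\norm m,\norm{m-a}\ge R+c$, with $c>0$ independent of $R$. For large $R$, the vectors $a$ and $(1-\frac c{2R})m$ then generate a lattice in $\R^2$ that meets $RK$ only at $0$. By \eqref{eq:covol}, its covolume is less than $\delta R^2$, a contradiction.
\end{proof}

\subsection{A non-sliding model that does not crystallize}\label{sec:carpet}

We now prove Theorem \ref{thm:counter}(a). We use local rules that force a hierarchy, in the manner of Robinson \cite{Ro71}. Local rules whose non-blank patterns have zero density are also known in symbolic dynamics; see \cite{To15}.

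Let $\mathcal A:=\set{0,1,2}^2\setminus\set{(1,1)}$. Each face of the square grid is either \emph{solid}, with an address $a\in\mathcal A$, or \emph{blank}, with a spin $\pm$. Each edge is either unlabeled or carries a label $(\iota,b)\in\set{0,1,2}\times\mathcal A$. We set $a=\emptyset$ on blank faces and $\iota=b=\emptyset$ on unlabeled edges. For $u\in\set{\pm e_1,\pm e_2}$, an address $a$, a label $\lambda$ and $a'\in\mathcal A\cup\set\emptyset$, we say that $(a,\lambda,a')$ \emph{matches in direction $u$} if:
\begin{itemize}[nosep]
\item $a'=\emptyset$ or $a'\equiv a+u\pmod3$;
\item $a'\ne\emptyset$ whenever $a+u\in\mathcal A$;
\item $\iota(\lambda)$ is the coordinate of $a$ perpendicular to $u$ whenever $a+u\in\set{0,1,2}^2$.
\end{itemize}
A pattern on the four faces and four edges around a vertex $v$ is \emph{legal} if it obeys the following rules.
\begin{enumerate}[label=(R\arabic*)]
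\item\label{R1} An edge is labeled if and only if it borders a solid face. If a solid face $F$ and the face $F+u$ share an edge with label $\lambda$, then $(a(F),\lambda,a(F+u))$ matches in direction $u$.
\item\label{R2} If the values of $\iota$ on the two horizontal edges are consecutive integers, and the same holds for the vertical edges, then all four edges have the same $b$.
\item\label{R3} Let the edge $e$ arrive at $v$ in direction $u$, and let $e'$ continue it. Suppose that $\iota(e')\ne\iota(e)$, and that $\iota(e)=2$ if $u\in\set{e_1,e_2}$ and $\iota(e)=0$ otherwise. Then the other two edges carry the same label $\lambda$, and $(b(e),\lambda,b(e'))$ matches in direction $u$.
\item\label{R4} Blank faces that share an edge have opposite spins.
\end{enumerate}

\begin{definition}[carpet]
A \emph{$0$-carpet} is a solid face. A \emph{$(k+1)$-carpet} consists of eight $k$-carpets, in the squares $v+3^k(a+[0,1]^2)$ and with the addresses $a\in\mathcal A$, subject to two conditions. The label is constant along each side of the square $v+[0,3^{k+1}]^2$. All edges on the four \emph{inner lines}, which cut this square into nine, have the same $b$. This $b$ is the address of the $(k+1)$-carpet.
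\end{definition}

A $k$-carpet has $8^k$ solid faces, which include all the boundary faces of its square. Addresses determine positions, so a face belongs to at most one $k$-carpet. Two overlapping squares of equal size share a boundary face. Hence distinct $k$-carpets have non-overlapping squares.

\begin{lemma}\label{lem:carpet}
\begin{enumerate}[label=(\roman*)]
\item If \ref{R1}--\ref{R3} hold at all vertices within sup-distance $5\cdot3^k$ of the square of a $k$-carpet, then this carpet is part of a $(k+1)$-carpet.
\item For each $k\ge1$ there is a $k$-carpet such that, when all other faces are blank, \ref{R1}--\ref{R3} hold everywhere except possibly at eight vertices on its outer boundary.
\end{enumerate}
\end{lemma}

The proof is a direct check, given in Appendix \ref{appx:carpet}.

\paragraph{The model.}
A \emph{site} is a pair $(v,s)$, where $v\in\Z^2$ and $s$ is a legal pattern around $v$. Two sites \emph{conflict} if they disagree on a face or an edge. The \emph{type} of $(v,s)$ is $t=(s,v\bmod3)$, and conflicting sites have different types. Place $(v,s)$ at $v+p_t\in\R^2$, where the coordinates of the $p_t$, together with $1$, are rationally independent. This defines a $3\Z^2$-periodic set $\Lambda_\infty$. Its edges play no role, and can be chosen to join nearby points.

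The difference of two sites of different types determines the pair up to $3\Z^2$. So two sites conflict if and only if their difference lies in a certain finite symmetric set $D$. This exclusion is realized by the particle
\begin{equation}\label{eq:shape}
\omega:=\set0\cup\bigcup_{u\in D}\set{\eta_u,\eta_u+u},
\end{equation}
with generic $\eta_u\in\R^2$.

A configuration has at most one particle at each vertex $v$, and we call $v$ a \emph{vacancy} if it has none. The particles prescribe symbols on the adjacent faces and edges, and the rules hold at every occupied vertex. If there is no vacancy, Lemma \ref{lem:carpet}(i) puts each solid face in a $k$-carpet for every $k$. The density of solid faces is then at most $(8/9)^k$ for every $k$, and so it is zero. Hence the ground states are the two blank checkerboards, which the translation by $(3,0)$ exchanges.

Consider the box $[0,n]^2$ with any boundary condition. Up to normalization, a configuration with $m$ vacancies has weight $z^{-m}$. In what follows, the terms $O(n)$ may depend on $z$ but not on the boundary condition.

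\paragraph{Lower bound.}
Let $j$ be the least integer with $2^{8^{j-1}}\ge z^{16}$. Fill the box with copies of the $j$-carpet of Lemma \ref{lem:carpet}(ii), separated by blank corridors of width one. Leave the exceptional vertices and the boundary of the box vacant. Each carpet has $8^{j-1}$ holes of size one, whose spins are free. So it contributes a factor of at least $z^{-8}2^{8^{j-1}}\ge2^{8^{j-1}/2}$. Since $8^j$ is of order $\log z$, the total weight is at least
\begin{equation}\label{eq:lower}
\exp\bigl(c(8/9)^jn^2-O(n)\bigr)\ge\exp\bigl(c_1(\log z)^{-\alpha}n^2-O(n)\bigr).
\end{equation}

\paragraph{Upper bound.}
Let $S$ be the number of solid faces in the box, and $N_k$ the number of $k$-carpets in it. An $i$-carpet that is not part of an $(i+1)$-carpet lies within $5\cdot3^i$ of a vacancy. Since their squares do not overlap, each vacancy accounts for a bounded number of such carpets. Summing over $i<k$ gives
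\begin{equation}\label{eq:S}
S\le8^kN_k+C8^km+O_k(n).
\end{equation}

Call a face of the box a \emph{root} if one of its corners is a vacancy or lies on the boundary. Let $U$ be the set of roots and solid faces, and call two faces adjacent if they share a corner. Every component of $U$ contains a root. Otherwise, erasing everything else would leave a finite nonempty set of solid faces obeying \ref{R1}--\ref{R3} everywhere, contrary to Lemma \ref{lem:carpet}(i). Given the vacancies, $U$ can thus be explored from the roots. There are at most $C^{S+m+n}$ choices for $U$ and for the symbols on it and next to it. The remaining faces are blank, and \ref{R4} then fixes their spins.

By \eqref{eq:S}, the configurations with $9^kN_k\le\theta n^2$ therefore have total weight at most
\[
\bigl(1+z^{-1}e^{C_18^k}\bigr)^{n^2}\exp\bigl(C_1\theta(8/9)^kn^2+O_k(n)\bigr).
\]
Take the largest $k$ with $C_18^k\le\frac12\log z$. The bound becomes
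\begin{equation}\label{eq:upper}
\exp\bigl((z^{-1/2}+C_2\theta(\log z)^{-\alpha})n^2+O(n)\bigr).
\end{equation}
For $\theta=1$ it covers all configurations. Together with \eqref{eq:lower}, this proves \eqref{eq:logpressure}.

\paragraph{Gibbs measures.}
Now take $\theta:=c_1/(2C_2)$ and $z$ large. By \eqref{eq:lower} and \eqref{eq:upper}, the probability that $9^kN_k\le\theta n^2$ tends to $0$ as $n\to\infty$, uniformly in the boundary condition. So for any Gibbs measure $\mu$ there is a face $F$ for which the local event
\[
E:=\set{F\text{ lies in the square of a $k$-carpet}}
\]
has $\mu(E)\ge\theta/2$. On $E$, reverse all the spins inside that square. Its boundary faces are solid, so all patterns remain legal. This map is an involution of $E$ that acts in a bounded region and preserves the number of particles. It therefore preserves $\mu$.

Let $x$ be the site of $\mathcal L^\#$ at a corner of $F$. Since $x$ prescribes the spin of $F$, it is absent from at least one of any two configurations exchanged by the involution. Thus $\mu(x\notin X)\ge\theta/4$. This proves Theorem \ref{thm:counter}(a).\qed

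\subsection{A non-convex particle on $\Z^2$}

To prove Theorem \ref{thm:counter}(b), we move this model to $\Z^2$. Number the types and redefine $p_t:=(4^t,0)$, so that a sum of three $p_t$ determines its summands. Let $P:=\max4^t$ and take an integer $M\gg P$. Exclude every nonzero difference of sup-norm less than $5M/2$, except for the vectors
\[
Mu+p_{t'}-p_t,\qquad 0<\norm u_\infty\le2,
\]
where $t,t'$ are the types of two non-conflicting sites at some vertices $v$ and $v+u$. Such a vector determines $u$ and $(t,t')$, and $t\ne t'$. The exclusion is realized as in \eqref{eq:shape}. The map $(v,s)\mapsto Mv+p_t$ sends the configurations of Section \ref{sec:carpet} to configurations of this model.

Call a particle $x$ \emph{complete} if it has a neighbor $x+Mu+p_{t'_u}-p_{t_u}$ for each of the eight vectors with $\norm u_\infty=1$. These neighbors are within range of one another. By the property of triple sums, any two of the eight distinct pairs $(t_u,t'_u)$ share their first entry or their second. So either all share the first entry $t$, or all share the second entry $t'$. Define the \emph{center} of $x$ as $x-p_t$ or $x+p_{t'}$, respectively. Looking at a common neighbor shows that neighboring complete particles fall in the same case, and that their centers differ by $Mu$.

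Give each complete particle the square of side $M$ about its center, and each other particle the square of side $M-6P$ about itself. These squares do not overlap. An incomplete particle also leaves uncovered the square of side $M/2$ about some point $x+Mu$, and these uncovered squares have bounded overlap. For large $M$, this gain exceeds the loss of $12PM$. It follows that $\rho_{\max}=M^{-2}$, and that all particles are complete under any translation-invariant measure of this density.

A nonempty configuration of complete particles is, up to a translation and the symmetry $x\mapsto-x$, the image of a configuration without vacancies. Solid faces have density zero in the latter. So every invariant measure of maximal density is carried by the finitely many images of the checkerboards. These are the ground states, and they are related by symmetries. By the variational principle, $p(z)-\rho_{\max}\log z\to0$ as $z\to\infty$.

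On the other hand, \eqref{eq:lower} gives $p(z)-\rho_{\max}\log z\ge c(\log z)^{-\alpha}$. This rules out analyticity at $z^{-1}=0$. It also rules out \eqref{eq:crystal}. Indeed, a periodic Gibbs measure has density $zp'(z)$ wherever $p$ is differentiable, so \eqref{eq:crystal} would give $zp'(z)=\rho_{\max}+O(z^{-1})$ and, after integration, $p(z)-\rho_{\max}\log z=O(z^{-1})$.\qed

\appendix
\section{Proof of Lemma \ref{lem:carpet}}\label{appx:carpet}

\emph{Part (i).} We prove it together with the following statement.
\begin{quote}
$(\mathrm H_k)$ Let $Q$ be a $k$-carpet with address $a$, and suppose that \ref{R1}--\ref{R3} hold within distance $2\cdot3^k$ of its square. Let $\lambda$ be the label of its side in direction $u$. Then either all faces across this side are blank, and we set $a'=\emptyset$, or the adjacent square holds a $k$-carpet, with some address $a'$. In both cases $(a,\lambda,a')$ matches in direction $u$.
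\end{quote}
The statement $(\mathrm H_0)$ is \ref{R1}.

Assume $(\mathrm H_k)$, and let the rules hold within $5\cdot3^k$ of a $k$-carpet. Then $(\mathrm H_k)$ applies to all $k$-carpets at most three squares away. Since $\mathcal A$ is connected, we obtain eight $k$-carpets with the required positions and addresses. Moreover, $\iota$ takes the values $0,1,2$ on the successive thirds of each inner line. By \ref{R2} at the four crossings, $b$ is constant on the inner lines.

Let $v$ be an endpoint of an inner line, reached by the edge $e$ in direction $u$, and let $e'$ continue $e$. If $e'$ is labeled, it borders a solid face. By $(\mathrm H_k)$, this face belongs to a $k$-carpet that is adjacent to one of our eight, and whose address continues theirs modulo $3$. Applying $(\mathrm H_k)$ to this carpet gives $\iota(e')=2-\iota(e)$. In every case $\iota(e')\ne\iota(e)$, so \ref{R3} applies at $v$. The label is therefore constant along each outer side, and we have a $(k+1)$-carpet. This proves (i) for $k$.

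To prove $(\mathrm H_{k+1})$, apply $(\mathrm H_k)$ to the three $k$-carpets along a side of a $(k+1)$-carpet. Either all faces across the side are blank, or some $k$-carpet lies across it. In the second case, (i) puts that carpet in a $(k+1)$-carpet, which occupies the adjacent square because the addresses continue modulo $3$. This uses the rules within distance $3^k+5\cdot3^k=2\cdot3^{k+1}$. At an endpoint $v$ as above, $b(e)$ is the address of the original $(k+1)$-carpet, and $b(e')$ is $\emptyset$ or the address of the new one. So \ref{R3} gives the match.
\medskip

\emph{Part (ii).} Index the faces of $[0,3^k]^2$ by their lower left corners, written in base $3$. A face is solid if none of its $k$ pairs of digits is $(1,1)$, and its address is its pair of digits number $0$. The \emph{level} of a grid line is the $3$-adic valuation of its fixed coordinate, and the four boundary lines have level $k$. Label the edges that border a solid face as follows. On a line of level $j<k$, let $\iota$ be digit $j$ of the running coordinate. Let $b$ be the pair of digits number $j+1$ of an adjacent face, which is $(0,0)$ if $j=k-1$. On the boundary lines, use one fixed label with $\iota=1$. This is a $k$-carpet, and \ref{R1} holds.

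Consider a line of level $j<k$ at its intersection with a line of level $l$. If $l<j$, its two edges carry the same symbol, and neither \ref{R2} nor \ref{R3} is triggered by them. If $l=j$, then either all four edges are unlabeled, or the vertex is an inner crossing of a $(j+1)$-carpet. In the latter case \ref{R2} holds and \ref{R3} is not triggered. The edges of a boundary line never trigger either rule.

Finally, let $l>j$, and let a labeled edge $e$ of the first line arrive in direction $u$. Then $e$ ends an inner line of a $(j+1)$-carpet, and the two perpendicular edges carry the same label $\lambda$. Suppose $j<k-1$. If $e'$ is labeled, then $b(e')\equiv b(e)+u$ modulo $3$. If $b(e)+u\in\set{0,1,2}^2$, then $l=j+1$, so $\iota(\lambda)$ is the perpendicular coordinate of $b(e)$, and $e'$ is labeled unless $b(e)+u=(1,1)$. So \ref{R3} holds. The only vertices left are the eight endpoints of the lines of level $k-1$.\qed

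\end{document}
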